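# Optimal multiparticle entanglement criteria for nonsymmetric collective variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extensions of extreme spin squeezing to nonuniform observables have required either a nonconvex optimization over groups of particles, or the assumption that the best groups carry equal weights. We prove a bound that needs neither. It applies to any sum of variances of collective observables, and its cost is polynomial in the entanglement depth. For spins it gives a site-resolved Sørensen–Mølmer inequality with arbitrary complex weights. For $k$-producible states of spin-$S$ particles with $kS$ integer, this inequality is optimal at large particle number, for every choice of weights and local polarizations. For half-integer $kS$ we prove a slightly weaker version and bound the loss. As a result, a single curve certifies entanglement depth from the spin structure factor at every wave vector and on every lattice. The same method gives an explicit criterion for entanglement width.

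## I. Introduction

Spin squeezing, first studied as a way to improve precision measurements [1], is also among the most practical signatures of entanglement in large systems. Sørensen and Mølmer showed that one collective variance and one mean spin component bound the number of mutually entangled particles [2]. Their curves have been used in many experiments [3] and extended in several directions [4].

The derivation relies on all particles entering the observable with the same weight. This fails for atoms in a Gaussian beam or a standing wave. It also fails in scattering experiments, where each spin carries a phase.

Marty, Cramer, Vitagliano, Tóth and Plenio gave a general criterion for this situation [5]. Evaluating it means minimizing the lowest eigenvalue of an exponentially large matrix over a complex parameter and over all allowed groups. For the structure factor, they reduced the wave vectors $q=\pi/2,\pi$ to $q=0$, and treated another value for small groups with a heuristically tuned algorithm. Dellantonio *et al.* studied real weights [6]. They found numerically that equal weights within a group are optimal for up to eight qubits, and assumed this for larger groups.

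Other approaches answer different questions. The quantum Fisher information bounds the depth at any $q$ [7], with recent improvements for states of known symmetry [8], but it is obtained from the dynamical response. Recent covariance criteria use static structure factors to test full separability [9].

In this work we show that every particle may be treated as if it were entangled only with copies of itself and of its mirror image. This removes the optimization of Ref. [5] and, for groups of integer total spin, makes the criteria of Ref. [6] unconditional.

Several ingredients are borrowed. Comparison with identical copies follows the use of Hölder's inequality in the Littlewood–Offord problem [10]. Pairing with mirror images resembles the balancing lemma of Ref. [11] and chessboard estimates [12]. Our condition on the groups is that of the geometric Brascamp–Lieb inequality [13]. We combine these ideas with positive comparison functions in the manner of Barta [14], and with the known phase representation of a large spin [15].

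## II. Preliminaries

Consider $N$ particles and a family $\mathcal C$ of subsets of $\{1,\dots,N\}$. A state belongs to the class $\mathcal C$ if it is a mixture of product states whose factors are supported on sets $Z\in\mathcal C$. The partition may vary within the mixture. Allowing all sets with $|Z|\le k$ gives the $k$-producible states.

For a sum of single-particle operators $O=\sum_iO_i$, write $O_Z=\sum_{i\in Z}O_i$ and $\Delta^2[O]=\langle O^\dagger O\rangle-|\langle O\rangle|^2$. For Hermitian $M=\sum_iM_i$, the criterion of Ref. [5] is $\Delta^2[O]\ge F_{\mathcal C}(\langle M\rangle)$, with

$$F_{\mathcal C}(m)=\sup_{\lambda\in\mathbb R}\Big(\lambda m+N\min_{Z\in\mathcal C}\frac{G_Z(\lambda)}{|Z|}\Big),\tag{1}$$

$$G_Z(\lambda)=\inf_{s\in\mathbb C}\lambda_{\min}\big[(O_Z-s)^\dagger(O_Z-s)-\lambda M_Z\big].\tag{2}$$

The Sørensen–Mølmer function of a single spin $J$ is

$$F_J(X)=\frac1J\min\big\{\Delta^2[J_z]:\langle J_x\rangle=JX\big\}.\tag{3}$$

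Its convex envelope is

$$\bar F_J(X)=\sup_\lambda\Big[\lambda X+\frac{E_J(\lambda)}J\Big],\qquad E_J(\lambda)=\min_{s\in\mathbb R}\lambda_{\min}\big[(J_z-s)^2-\lambda J_x\big].\tag{4}$$

## III. Main Observation

Let $A^\mu=\sum_iA_i^\mu$, $\mu=1,\dots,L$, and $M=\sum_iM_i$. The terms are arbitrary Hermitian operators on particle $i$, which has dimension $d_i$. Let $\Pi_i$ be the projector in $\mathbb R^L$ onto the orthogonal complement of $\{c:\sum_\mu c_\mu A_i^\mu=0\}$. The class enters our bound only through the number

$$p_{\mathcal C}=\max_{Z\in\mathcal C}p_Z,\qquad p_Z=\lambda_{\max}\Big[\sum_{i\in Z}\Pi_i\Big]\le|Z|.\tag{5}$$

The *mirror image* of particle $i$ is a particle with operators $-\overline{A_i^\mu}$ and $\overline{M_i}$, where the bar denotes complex conjugation. For $p=2r$, let $\varepsilon_i(p)$ be the lowest eigenvalue of

$$\mathcal H_i=\sum_\mu\big(\mathsf A_i^\mu\otimes1-1\otimes\overline{\mathsf A_i^\mu}\big)^2-\mathsf M_i\otimes1-1\otimes\overline{\mathsf M_i}.\tag{6}$$

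Here $\mathsf A_i^\mu$ and $\mathsf M_i$ are the sums of $A_i^\mu$ and $M_i$ over $r$ copies, restricted to the symmetric subspace. Thus $\mathcal H_i$ describes $r$ copies of the particle and $r$ mirror images.

**Observation 1.** *For every state in the class $\mathcal C$ and every positive even integer $p\ge p_{\mathcal C}$,*

$$\sum_\mu\Delta^2[A^\mu]-\langle M\rangle\ \ge\ \frac1p\sum_{i=1}^N\varepsilon_i(p).\tag{7}$$

The proof is in Appendix A. Non-Hermitian operators are included. For $O=A^1+\mathrm iA^2$ one has $\Delta^2[O]=\Delta^2[A^1]+\Delta^2[A^2]+\langle\mathrm i[A^1,A^2]\rangle$, so one applies Eq. (7) with $M_i$ replaced by $\lambda M_i-\mathrm i[A_i^1,A_i^2]$.

No minimization over $Z$ or $s$ remains. The matrix $\mathcal H_i$ has dimension $\binom{r+d_i-1}{r}^2$, which for qubits and $p=k$ is $(k/2+1)^2$.

For even $k$, the bound with $p=k$ is attained whenever the system splits into groups of $k/2$ equal particles and $k/2$ of their mirror images. Indeed, prepare each group in the ground state of Eq. (6) and note that a variance never exceeds the second moment.

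## IV. Witnessing Multiparty Entanglement with Weighted Spins

Now let particle $i$ have spin $S_i$, and define

$$X_i=\langle S_x^{i}\rangle/S_i,\qquad\Gamma_{ij}=\langle S_z^{i}S_z^{j}\rangle-\langle S_z^{i}\rangle\langle S_z^{j}\rangle .$$

For these observables $p$ need not be an integer. For real $J\ge0$, let $e_J(\lambda)$ be the lowest eigenvalue of the Whittaker–Hill operator

$$-\partial_\theta^2+\frac{\lambda^2}4\sin^2\theta-\lambda\Big(J+\frac12\Big)\cos\theta\tag{8}$$

on $2\pi$-periodic functions. For $J>0$ set

$$\Phi_J(X)=\sup_\lambda\Big[\lambda X+\frac{e_J(\lambda)}J\Big].\tag{9}$$

This function is even and convex in $X$, and nonincreasing in $J$. It continues the Sørensen–Mølmer curves to real spin: $\Phi_J=F_J$ for integer $J$. For all $J>0$ and $0\le X\le1$, it obeys the explicit bound

$$\Phi_J(X)\ge\frac12\Big(\sqrt{1+J(1-X)}-\sqrt{(J+1)(1-X)}\Big)^2.\tag{10}$$

These facts and the next statement are proved in Appendix B.

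**Observation 2.** *Let $K$ be a real positive semidefinite $N\times N$ matrix. Let $p>0$ be at least the largest eigenvalue of $(K_{ij}/\sqrt{K_{ii}K_{jj}})_{i,j\in Z}$ for every $Z\in\mathcal C$, where sites with $K_{ii}=0$ are omitted. Then every state in the class $\mathcal C$ satisfies*

$$\sum_{i,j}K_{ij}\Gamma_{ij}\ \ge\ \sum_iK_{ii}\,S_i\,\Phi_{pS_i}(X_i).\tag{11}$$

*In particular, for every $k$-producible state and all $f_i\in\mathbb C$,*

$$\Delta^2\Big[\sum_if_iS_z^{i}\Big]\ \ge\ \sum_i|f_i|^2\,S_i\,\Phi_{kS_i}(X_i).\tag{12}$$

The local polarizations need not be measured. Suppose that $S_i=S$, $f_i\ne0$, and only $O=\sum_if_iS_z^i$ and $M=\sum_ig_iS_x^i$ are accessible. Choosing the multiplier $\lambda g_i/|f_i|^2$ in Eq. (9) at site $i$ gives

$$\Delta^2[O]\ \ge\ \sup_\lambda\Big[\lambda\langle M\rangle+\frac1k\sum_i|f_i|^2\,e_{kS}\Big(\frac{\lambda g_i}{|f_i|^2}\Big)\Big].\tag{13}$$

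For integer $kS$, this is exactly the bound obtained by supposing that each spin is entangled with $k-1$ partners of the same weight. For $f_i=g_i$ and $S=1/2$, it therefore proves the criteria of Ref. [6] for all even $k$.

Equation (13) can be much stronger than Eq. (1), which assigns the value of the worst group to all particles. Take $M=\sum_iS_x^i$ and suppose that one site has $|f_j|\le\delta$. A fully polarized state of that site gives $G_{\{j\}}\le\delta^2S/2-|\lambda|S$, hence $F_{\mathcal C}\le N\delta^2S/2$. For a standing wave $f_j=\cos qj$ with $q/\pi$ irrational, Eq. (1) is thus $o(N)$. Equation (13) remains proportional to $N$ at any fixed nonzero magnetization per spin.

One can also obtain a variance bound from the Fisher information criterion [7] and the Cramér–Rao inequality. It has $X_i^2/(4k)$ in place of $S\Phi_{kS}(X_i)$, which at full polarization is smaller by the factor $2kS$.

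## V. Extreme Spin Squeezing at Arbitrary Wave Vector

Consider equal spins $S$ at arbitrary positions. Let $S_z(q)=\sum_j\mathrm e^{\mathrm iq\cdot r_j}S_z^j$ and $X=\langle S_x\rangle/(NS)$. By Eq. (12) and convexity, every $k$-producible state satisfies

$$\frac{\Delta^2[S_z(q)]}N\ \ge\ S\,\Phi_{kS}(X)\qquad\text{for every }q.\tag{14}$$

For integer $kS$, the original Sørensen–Mølmer curve therefore applies unchanged to the structure factor. It also applies to any average over $q$, such as a powder average or an average over the instrumental resolution.

For commensurate wave vectors we can solve the optimization of Ref. [5] exactly (Appendix D).

**Observation 3.** *Consider a chain, with $O=S_z(q)$, $M=S_x$, and the class of $k$-producible states. Let $\mathrm e^{2\mathrm iq}$ have finite order $\zeta$, and let $N>(k-1)\zeta$. Then*

$$F_{\mathcal C}(NSX)=NS\,\bar F_{kS}(X)\tag{15}$$

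*for every $k$ with $kS$ integer. The same holds for half-integer $kS$ once $k$ exceeds a threshold depending only on $\zeta$ and $S$.*

The bound becomes stronger if the class prevents spins of equal phase from being grouped. On a chain, $\Pi_j$ projects onto $(\cos qj,\sin qj)$, so

$$p_Z=\frac12\Big(|Z|+\Big|\sum_{j\in Z}\mathrm e^{2\mathrm iqj}\Big|\Big).\tag{16}$$

A state has entanglement width at most $w$ if each group lies within $w$ consecutive sites [16]. Since $p_Z$ does not decrease when sites are added, such states satisfy

$$\frac{\Delta^2[S_z(q)]}N\ge S\,\Phi_{pS}(X),\qquad p=\frac12\Big(w+\Big|\frac{\sin wq}{\sin q}\Big|\Big).\tag{17}$$

Away from $q=0,\pi$, data that certify a large depth thus certify a width about twice as large.

## VI. States that Reach the Bounds

**Observation 4.** *Let $S_i=S$, let $kS$ be an integer, and let $k\le N$. For any weights $|f_i|\le1$ and any numbers $X_i\in[-1,1]$, there is a $k$-producible state with exactly these polarizations and*

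$$\frac1N\Delta^2\Big[\sum_if_iS_z^i\Big]\le\frac SN\sum_i|f_i|^2F_{kS}(X_i)+O\big((k/N)^{1/3}\big).\tag{18}$$

*If $|f_i|=1$ and all $X_i$ are equal, the error is $O(k/N)$. The constants depend only on $S$.*

The states are constructed in Appendix D. They show that, at fixed $k$, neither Eq. (12) nor Eq. (14) can be improved by an extensive amount.

For half-integer $J=kS$, the same construction shows that no $N$-independent replacement for the right side of Eq. (14) can exceed $S\bar F_J(X)$. Appendix C proves

$$\Phi_J(X)\le\bar F_J(X)\le\Phi_J\Big(X+\frac1{8J^2}\Big),\qquad0\le X\le1-\frac1{8J^2}.\tag{19}$$

For qubits and odd $k$, Eq. (14) is therefore optimal up to a shift of $1/(2k^2)$ in the polarization.

One cannot simply replace $\Phi$ by $\bar F$ in Eq. (12). Second-order perturbation theory gives $\bar F_J(X)=JX^2/(4\kappa_J)+o(X^2)$, where $\kappa_J$ is the largest value of $\langle J_x^2\rangle$ in an eigenstate of $J_z$. Take three particles of spins $\frac12,\frac12,1$, with $f_i=1$ and $k=3$. The optimal state of total spin $2$ has $X_i=X$ and variance $X^2/3+o(X^2)$. This lies below $\bar F_{3/2}(X)+\bar F_3(X)=19X^2/56+o(X^2)$.

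## VII. Summary and Outlook

We have bounded nonsymmetric collective variances by sums of single-site terms, in which the entanglement structure enters through one number. For weighted spins with integer $kS$, the resulting depth criterion is optimal at large $N$.

Two limitations remain. For odd numbers of qubits, we have not shown that $\bar F_{k/2}$ may replace $\Phi_{k/2}$ for all weights, although Observation 3 and the numerical results of Ref. [6] support this. Also, when $k$ is comparable to $N$, groups of equal phase may not exist, and a direct evaluation of Eq. (1) can then be stronger than Eq. (14).

## Appendix A: Main observation

The reduction to a single group is as in Ref. [5]. The left side of Eq. (7) is concave in the state and additive over tensor factors. On a factor $Z$ it equals the mean of

$$H_Z(s)=\sum_\mu(A_Z^\mu-s_\mu)^2-M_Z$$

at $s_\mu=\langle A^\mu_Z\rangle$. It suffices to bound $H_Z(s)$ from below by a sum over $i\in Z$, uniformly in $s\in\mathbb R^L$.

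For each particle, choose a compact submanifold without boundary of the unit sphere of $\mathbb C^{d_i}$, and let $\Omega_i$ be the set of its positive multiples. We require that $\Omega_i$ spans $\mathbb C^{d_i}$ and is invariant under the flows $x\mapsto\mathrm e^{\mathrm itA_i^\mu}x$ and $x\mapsto\mathrm e^{tM_i}x$. Let $D_i^\mu$ and $B_i$ denote the derivatives along these flows, and put

$$\mathcal L_i=-\sum_\mu(D_i^\mu)^2-B_i .$$

**Lemma 1.** *Let $p>0$ be real with $p\ge p_Z$. Suppose that smooth positive functions $\phi_i$ on $\Omega_i$ satisfy $\phi_i(tx)=t^p\phi_i(x)$ for $t>0$, and $\mathcal L_i\phi_i\ge\epsilon_i\phi_i$. Then $H_Z(s)\ge p^{-1}\sum_{i\in Z}\epsilon_i$ for all $s$.*

**Proof.** Let $H_Z(s)\psi=E\psi$ with $\psi\neq0$, and define $u(x)=\langle\psi|\bigotimes_{i\in Z}x_i\rangle$ on $\prod_i\Omega_i$. By the spanning property, $u$ is not identically zero. With $D^\mu=\sum_iD_i^\mu$ and $B=\sum_iB_i$, the eigenvalue equation reads

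$$Eu=-\sum_\mu(D^\mu-\mathrm is_\mu)^2u-Bu .$$

Near a point where $u\neq0$, write $u=\mathrm e^{a+\mathrm ib}$ with $a,b$ real. Dividing by $u$ and taking the real part gives

$$E=-\sum_\mu\big[(D^\mu)^2a+(D^\mu a)^2\big]-Ba+\sum_\mu(D^\mu b-s_\mu)^2 .$$

Let $W=p^{-1}\sum_i\ln\phi_i(x_i)$. The function $|u|\mathrm e^{-W}$ is unchanged by positive rescaling of any $x_i$, so by compactness it attains a positive maximum. At that point $D^\mu a=D^\mu W$, $Ba=BW$, and $(D^\mu)^2a\le(D^\mu)^2W$. Hence

$$E\ge-\sum_\mu\big[(D^\mu)^2W+(D^\mu W)^2\big]-BW.\tag{A1}$$

Only the terms $(D^\mu W)^2$ couple different sites. Put $y_i=(D_i^\mu\ln\phi_i)_\mu\in\mathbb R^L$ and $y=\sum_iy_i$. If $\sum_\mu c_\mu A_i^\mu=0$, then $\sum_\mu c_\mu D_i^\mu=0$, so $\Pi_iy_i=y_i$. As in Ref. [13], the Cauchy–Schwarz inequality gives

$$|y|^2=\sum_iy_i\cdot\Pi_iy\le\Big(\sum_i|y_i|^2\Big)^{1/2}\sqrt p\,|y| .$$

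Thus $\sum_\mu(D^\mu W)^2=|y|^2/p^2\le p^{-1}\sum_i|y_i|^2$. Inserting this into Eq. (A1) yields

$$E\ge\frac1p\sum_i\frac{\mathcal L_i\phi_i}{\phi_i}\ge\frac1p\sum_i\epsilon_i .\qquad\square$$

**Proof of Observation 1.** Take $\Omega_i=\mathbb C^{d_i}\setminus\{0\}$ and drop the index $i$. For an operator $R$ on the symmetric subspace of $r=p/2$ copies, let $\phi_R(x)=\langle x^{\otimes r}|R|x^{\otimes r}\rangle$. Differentiation gives $\mathcal L\phi_R=\phi_{\mathcal H(R)}$, where

$$\mathcal H(R)=\sum_\mu[\mathsf A^\mu,[\mathsf A^\mu,R]]-\{\mathsf M,R\}.$$

Under vectorization, $\mathcal H$ is the matrix (6), with lowest eigenvalue $\varepsilon(p)$.

The map $-\mathcal H$ is the sum of $R\mapsto2\sum_\mu\mathsf A^\mu R\mathsf A^\mu$ and an anticommutator with a Hermitian matrix. Both generate positivity-preserving semigroups, so by the Trotter formula $\mathrm e^{-t\mathcal H}$ preserves positivity. For any $\epsilon<\varepsilon(p)$, the integral

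$$R=\int_0^\infty\mathrm e^{t\epsilon}\,\mathrm e^{-t\mathcal H}(1)\,\mathrm dt$$

therefore converges to a positive definite operator, and $\mathcal H(R)=\epsilon R+1$. Hence $\phi_R>0$ and $\mathcal L\phi_R\ge\epsilon\phi_R$. Apply Lemma 1 and let $\epsilon\to\varepsilon(p)$ at each site. $\square$

## Appendix B: Weighted spins

### Proof of Observation 2

For spin $S$, let $|\theta\rangle=\mathrm e^{\mathrm i\theta S_z}|S\rangle_x$. These vectors span the Hilbert space, and

$$S_z|\theta\rangle=-\mathrm i\partial_\theta|\theta\rangle,\qquad S_x|\theta\rangle=(S\cos\theta-\sin\theta\,\partial_\theta)|\theta\rangle.\tag{B1}$$

For $S=1/2$ this follows from $|\theta\rangle=(\mathrm e^{\mathrm i\theta/2},\mathrm e^{-\mathrm i\theta/2})/\sqrt2$. Tensor powers give the general case. Define

$$h_J=-\partial_\theta^2+\lambda\sin\theta\,\partial_\theta-\lambda J\cos\theta .$$

This operator is self-adjoint for the weight $\mathrm e^{\lambda\cos\theta}$, and $\mathrm e^{(\lambda/2)\cos\theta}h_J\,\mathrm e^{-(\lambda/2)\cos\theta}$ is the operator (8). Its periodic ground state $\chi$ is unique, positive and even, with eigenvalue $e_J(\lambda)$.

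Write $K_{ij}=v_i\cdot v_j$ with real vectors $v_i$. Take $A_i^\mu=v_i^\mu S_z^i$ and $M_i=\lambda_iK_{ii}S_x^i$. Then $\Pi_i$ projects onto $v_i$, and $p_Z$ is the largest eigenvalue of the normalized Gram matrix in Observation 2.

By Eq. (B1), the set $\Omega_i=\{\mathrm e^\tau|\theta\rangle:\tau,\theta\in\mathbb R\}$ is invariant under the flows, with

$$D_i^\mu=v_i^\mu\partial_\theta,\qquad B_i=\lambda_iK_{ii}(S_i\cos\theta\,\partial_\tau-\sin\theta\,\partial_\theta).$$

Choose $\phi_i=\mathrm e^{p\tau}\chi(\theta)$, where $\chi$ belongs to $J=pS_i$ and $\lambda=\lambda_i$. Then $\mathcal L_i\phi_i=K_{ii}e_{pS_i}(\lambda_i)\phi_i$, and Lemma 1 gives

$$H_Z(s)\ge\frac1p\sum_{i\in Z}K_{ii}\,e_{pS_i}(\lambda_i).\tag{B2}$$

Consequently

$$\sum_{i,j}K_{ij}\Gamma_{ij}\ge\sum_iK_{ii}S_i\Big[\lambda_iX_i+\frac{e_{pS_i}(\lambda_i)}{pS_i}\Big].$$

Optimizing each $\lambda_i$ proves Eq. (11). Equation (12) is the case $K_{ij}=\operatorname{Re}(\bar f_if_j)$, $p=k$. $\square$

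### Properties of $\Phi_J$

The shift $\theta\to\theta+\pi$ shows that $e_J$ is even in $\lambda$. The same holds for $E_J$, so we take $\lambda>0$ from now on.

The operator (8) is affine in $J$, so $e_J$ is concave in $J$. The constant function shows that $e_0=0$ and, used as a trial function, that $e_J<0$ for $J>0$. Hence $e_J$, $e_J/J$ and $\Phi_J$ are nonincreasing in $J$.

*The explicit bound.* Regard $\chi$ as a smooth function of $\xi=\cos\theta\in[-1,1]$ and put $Q=\partial_\xi\ln\chi$. The eigenvalue equation becomes

$$(1-\xi^2)(Q'+Q^2+\lambda Q)-\xi Q+\lambda J\xi=-e_J.\tag{B3}$$

We first show $Q\ge0$. The function $\mathrm e^{\lambda\cos\theta}\partial_\theta\chi$ vanishes at $0$ and $\pi$. Its derivative $-(e_J+\lambda J\cos\theta)\mathrm e^{\lambda\cos\theta}\chi$ is first negative and then positive. Hence $\partial_\theta\chi\le0$ on $[0,\pi]$, as required.

Differentiating Eq. (B3) gives

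$$(1-\xi^2)\big[Q''+(2Q+\lambda)Q'\big]-3\xi Q'=2\xi(Q^2+\lambda Q)+Q-\lambda J .$$

The left side is nonnegative at a minimum of $Q$, including a minimum at an endpoint. Therefore

$$Q\ge Q_J,\qquad\text{where }Q_J>0\text{ solves }\ 2Q_J^2+(2\lambda+1)Q_J=\lambda J.\tag{B4}$$

At $\xi=1$, Eq. (B3) now gives $e_J\ge Q_J-\lambda J$. Thus $J\Phi_J(X)\ge Q_J-\lambda\delta$ with $\delta=J(1-X)$. Parametrize $Q_J=(J-z)/2$ and $\lambda=(J-z)(J+1-z)/(2z)$, with $0<z<J$. The choice $z^2=J(J+1)\delta/(1+\delta)$, taken as a limit for $X=0,1$, gives Eq. (10).

*Physical values of $J$.* For integer or half-integer $J$, Eq. (B2) with one particle and $p=1$ gives $E_J\ge e_J$. Hence $\Phi_J\le\bar F_J\le F_J$. By Eq. (B1), $h_J$ preserves the span of $\mathrm e^{\mathrm im\theta}$, $m=-J,\dots,J$, and has there the spectrum of $J_z^2-\lambda J_x$.

For integer $J$, this invariant space contains the constant function, which is not orthogonal to $\chi$. It therefore contains $\chi$, and

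$$e_J=E_J=\lambda_{\min}[J_z^2-\lambda J_x].$$

The ground state of this matrix is unique, so by symmetry it has $\langle J_z\rangle=\langle J_y\rangle=0$. Its polarization $X$ runs continuously through $[0,1)$ as $\lambda$ grows from $0$. Its variance is $J\lambda X+e_J\le J\Phi_J(X)$, so $F_J=\Phi_J$ there. At $X=1$, Eq. (10) gives $\Phi_J\ge\frac12=F_J$.

## Appendix C: Half-integer spin

Let $J$ be a half-integer and $n=J+\frac12$. Define $J_0>0$ by $J_0(J_0+1)=J(J+1)-\frac14$. Then $n-1<J_0<J$ and $J-J_0\le1/(8J)$.

**Lemma 2.** $E_J(\lambda)\le e_{J_0}(\lambda)$.

Since $|\partial_Je_J|\le\lambda$, the lemma gives $E_J\le e_J+\lambda/(8J)$, which proves Eq. (19).

**Proof.** In the Fourier basis, the operator (8) has nonpositive off-diagonal entries, so its ground state has nonnegative coefficients. With $\chi$ the ground state of $h_{J_0}$, the Fourier coefficients $\nu_m$ of $\mathrm e^{\lambda\cos\theta}\chi$ are therefore positive. They satisfy

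$$m^2\nu_m-\tfrac\lambda2(J_0-m)\nu_{m+1}-\tfrac\lambda2(J_0+m)\nu_{m-1}=e_{J_0}\nu_m .$$

Let $T$ be the matrix of this recursion restricted to $|m|\le n$. Its entries next to the diagonal are negative. The two omitted terms are positive, so $T\nu\le e_{J_0}\nu$. Pairing with the positive left ground state of $T$ gives $\lambda_{\min}[T]\le e_{J_0}$.

The matrix $T$ is similar to a symmetric one with diagonal $m^2$. For $0\le m<n$, its squared entries on the links $(m,m+1)$ and $(-m-1,-m)$ both equal

$$a_m=\tfrac{\lambda^2}4\big(n^2-\tfrac12-m^2-m\big).$$

Compare it with $T'=(J_z-\frac12)^2-\lambda J_x$, labelled by $m=J_z-\frac12$. Add to $T'$ a decoupled level $m=n$ of energy $n^2$, which does not change its lowest eigenvalue. Then $T'$ has the same diagonal as $T$. Its squared entries on the two links are $a_m-b_m$ and $a_m+b_m$, where $b_m=\lambda^2(m+\frac12)/4$.

Let $E<\lambda_{\min}[T']$. The Schur complement at $m=0$ gives $-E>R(1)+R(-1)$, with the finite continued fraction

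$$R(t)=\cfrac{a_0+tb_0}{1-E-\cfrac{a_1+tb_1}{4-E-\cdots}} .$$

The underlying chain on $m=1,\dots,n$, with diagonal $m^2-E$, is positive definite for $t=1$. It is therefore positive definite for all $|t|\le1$, where its couplings are smaller. Its Neumann series writes $R(t)$ as a convergent positive combination of products of the numbers $a_m+tb_m$.

A product of nonnegative increasing affine functions is convex. Thus $2R(0)\le R(1)+R(-1)<-E$, which means $E<\lambda_{\min}[T]$. We conclude that $E_J\le\lambda_{\min}[T']\le\lambda_{\min}[T]\le e_{J_0}$. $\square$

**Lemma 3.** *If $J\ge8$ and $J_1=J-2J^{-1/3}$, then $E_J/J\le e_{J_1}/J_1$ for all $\lambda$.*

**Proof.** For real $j>0$, take averages with density proportional to $\chi^2\mathrm e^{\lambda\cos\theta}$, where $\chi$ is the ground state of $h_j$. Put

$$\ell_j=-e_j/j,\qquad c_j=\langle\cos\theta\rangle,\qquad I_j=\langle Q^2\sin^2\theta\rangle .$$

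We have $e_j=I_j-\lambda jc_j$ and $\partial_je_j=-\lambda c_j$. Hence $c_j$ is positive and nondecreasing, and

$$\partial_j\ell_j=I_j/j^2,\qquad0<\ell_j\le\lambda c_j.\tag{C1}$$

Integration by parts gives $c_j=\langle(2Q+\lambda)\sin^2\theta\rangle$. Moreover, the density is nonincreasing on $[0,\pi]$, and $\int_0^\alpha(\cos\theta-\cos2\theta)\,\mathrm d\theta\ge0$ for $0\le\alpha\le\pi$. This implies $2\langle\sin^2\theta\rangle\ge1-c_j$. With Eq. (B4) we obtain

$$I_j\ge\tfrac12Q_j^2(1-c_j),\qquad\lambda c_j\le I_j\Big(\frac{2\lambda}{Q_j}+\frac{\lambda^2}{Q_j^2}\Big).\tag{C2}$$

We also need a second upper bound on $E_J$. The span of $\cos m\theta$, $m=\frac12,\dots,J$, is invariant under $h_J$. Its elements vanish at $\pm\pi$, and it contains $\cos(\theta/2)$, which is positive in between. It therefore contains the Dirichlet ground state on $(-\pi,\pi)$, whose energy is thus an eigenvalue of $J_z^2-\lambda J_x$. The trial function $\chi\cos(\theta/2)$ gives

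$$E_J\le e_J+\frac{1-c_J}{4(1+c_J)}\le e_J+\frac{1-c_J}4.\tag{C3}$$

Let $y=J^{1/3}\ge2$. We distinguish two cases.

If $Q_{J_1}\ge y^2/2$, then Eqs. (C1) and (C2) give

$$\ell_J-\ell_{J_1}\ge\frac2y\cdot\frac{y^4(1-c_J)}{8J^2}=\frac{1-c_J}{4J},$$

and Eq. (C3) proves the claim.

Otherwise, put $t=Q_{J_1}/\lambda$. Equation (B4) reads $(2Q_{J_1}+1)(t+1)=J_1+1\ge y^3$, so $t\ge y^3/(y^2+1)-1\ge3y/10$. Hence $2/t+1/t^2\le13/y$. Equations (C1) and (C2) then give $\partial_j\ln\ell_j\ge y/(13J^2)$ on $[J_1,J]$. Since $J_0-J_1\ge63/(32y)$,

$$\ln\frac{\ell_{J_0}}{\ell_{J_1}}\ge\frac1{7J^2}\ge\frac1{8JJ_0}\ge\ln\frac J{J_0}.$$

By Lemma 2, $E_J/J\le-\ell_{J_0}J_0/J\le-\ell_{J_1}$. $\square$

## Appendix D: Optimality

**Proof of Observation 3.** Let $J=kS$. We must show that $\min_ZG_Z/|Z|=E_J/k$.

Call $Z$ *aligned* if $|Z|=k$ and $\mathrm e^{2\mathrm iqj}$ is constant on $Z$. Such a set exists because $N>(k-1)\zeta$. On it, local rotations by $\pi$ about $x$ turn $O_Z$ into a phase times $\sum_{j\in Z}S_z^j$. Thus $G_Z$ is the minimum of $E_j$ over the total spins $j=J,J-1,\dots$ that occur. This minimum is $E_J$. For integer $J$ it follows from $E_j=e_j$. For half-integer $J$ and $j\le J-1$, it follows from $E_j\ge e_j\ge e_{J_0}\ge E_J$.

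For any other set, Eq. (B2) gives $G_Z/|Z|\ge e_{pS}/p$ for all $p\ge p_Z$. For integer $J$, the choice $p=k$ completes the proof.

For half-integer $J$, we show that $p_Z\le k-\gamma$ for every non-aligned set, where $\gamma=\frac12\sin^2(\pi/\zeta)$ for $\zeta\ge2$ and $\gamma=1$ for $\zeta=1$. This is clear if $|Z|<k$. If $|Z|=k$, at least $k-1$ pairs of the numbers $z_j=\mathrm e^{2\mathrm iqj}$ differ, so

$$\Big|\sum_jz_j\Big|^2=k^2-\sum_{i<j}|z_i-z_j|^2\le k^2-4(k-1)\sin^2(\pi/\zeta).$$

Equation (16) then gives $p_Z\le k-\gamma$. If $kS\ge\max\{8,\,8/(\gamma S)^3\}$, we may choose $p=J_1/S$. Lemma 3 yields $G_Z/|Z|\ge E_J/k$. $\square$

**Proof of Observation 4.** Consider a group $Z$ of $k$ sites and let $\bar X=\max_{i\in Z}|X_i|$. In its subspace of total spin $J=kS$, prepare the optimal state of Appendix B with polarization $\bar X$. Rotating each spin about $z$ adjusts its polarization to $X_i$ without changing $\Gamma$.

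By permutation symmetry, $\Gamma$ has the eigenvalue $SF_J(\bar X)$ on constant vectors. For $k\ge2$, its eigenvalue on their orthogonal complement is at most $\operatorname{tr}\Gamma/(k-1)\le2S^2$. With $f_Z$ the mean weight of the group,

$$\Delta^2[O_Z]\le SF_J(\bar X)\sum_{i\in Z}|f_i|^2+2S^2\sum_{i\in Z}|f_i-f_Z|^2.\tag{D1}$$

Sort the sites into $O(\delta^{-4})$ cells, within which $f_i$ varies by at most $\delta$ and $F_J(X_i)\in[0,\frac12]$ varies by at most $\delta^2$. Form groups of $k$ within each cell. Fewer than $k$ sites per cell remain. Put each in an equatorial coherent state with the required polarization, which contributes at most $S/2$ to the variance. The total excess over the right side of Eq. (12) is $O(N\delta^2+k\delta^{-4})$. The choice $\delta=(k/N)^{1/6}$ proves Eq. (18).

If $|f_i|=1$ and the $X_i$ are equal, order the sites by phase and group them consecutively. The groups occupy arcs of lengths $\alpha_b$ with $\sum_b\alpha_b\le2\pi$. The last terms in Eq. (D1) sum to at most $2S^2k\sum_b\alpha_b^2\le8\pi^2S^2k$, and fewer than $k$ sites remain. The total excess is $O(k)$. $\square$

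The last construction works with any spin-$J$ state in each group. For half-integer $J$, using two optimal states in suitable proportions makes the variance per spin approach $S\bar F_J(X)$, as stated in Sec. VI.
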